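\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FPD}{\operatorname{FPD}}
\newcommand{\FFD}{\operatorname{FFD}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\wgd}{\operatorname{w.gl.dim}}
\newcommand{\gld}{\operatorname{gl.dim}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
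\newcommand{\End}{\operatorname{End}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\title{Finitistic Dimension Pairs of Formal Power Series Rings:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Zhang--Xia classification of the pairs $(\FFD(R),\FFD(R[[x]]))$ and $(\FPD(R),\FPD(R[[x]]))$ of big finitistic dimensions, where $R$ is a commutative ring. The finite pairs that do not depend on set theory come from the idealization of a regular local ring by itself and its residue fields. This replaces a coefficient-filtered domain and its structure theorem. The projective lower bounds rest on one observation: a nonzero $R[[x]]$-module of finite projective dimension on which $x$ is invertible has strictly smaller flat dimension. Combined with an induction on idempotents, it also shortens the proofs that the projective pair $(0,2)$ never occurs and that, for $n\ge1$, the pair $(0,n+2)$ occurs exactly when $2^{\aleph_0}\le\aleph_n$.
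\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} 13D05, 13F25.

\noindent\textit{Keywords.} finitistic dimension; power series ring; idealization; pure monomorphism; perfect ring.

\section{Introduction}

Rings in this paper are commutative and nonzero, with identity, except for the endomorphism rings in Section~4. The \emph{big finitistic projective dimension} $\FPD(R)$ is the supremum of the finite projective dimensions of $R$-modules. The \emph{big finitistic flat dimension} $\FFD(R)$ is defined in the same way. We call
\[
(\FPD(R),\FPD(R[[x]]))\qquad\text{and}\qquad(\FFD(R),\FFD(R[[x]]))
\]
the \emph{FPD pair} and the \emph{FFD pair} of $R$. Change of rings along $R[[x]]\to R$ shows that every such pair $(n,d)$ satisfies
\begin{equation}\label{lower}
d\ge n+1.
\end{equation}
Zhang and Xia \cite{ZX} determined which pairs occur. Their classification consists of the three theorems below, and we reprove all three in full. The first is the realization theorem.

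\begin{theorem}[{\cite[Theorem 1.3]{ZX}}]\label{main-pairs}
Let $n\ge0$ be an integer and let $n+1\le d\le\infty$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Some ring has FFD pair $(n,d)$.
\item Some ring has FPD pair $(n,d)$, provided that $n\ge1$ or $d\in\{1,\infty\}$.
\item Some ring has both pairs equal to $(n,\infty)$.
\end{enumerate}
\end{theorem}

To our knowledge, the only earlier proof is the one in \cite{ZX}. For finite $d$ it starts from the coefficient-filtered domain that Tran, Vo and Nguyen \cite{TVN} built for the analogous question on Krull dimension. It needs their structure theorem, two further imported theorems on lifting projective dimension, and a spectral sequence. We use instead the ring
\[
D\ltimes\Bigl(D\oplus\bigoplus_{\p\in\Spec D}k(\p)\Bigr),\qquad D=\Q[u_1,\dots,u_r]_{(u_1,\dots,u_r)},
\]
where $k(\p)$ is the residue field at $\p$. The residue fields force $\FFD=0$. Over the Laurent series ring they vanish modulo $u_1-x$, and a regular sequence of length $r$ reappears. Proposition~\ref{seed} contains the whole computation.

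The remaining FPD pairs have $n=0$. By Bass \cite{Bass}, these are the pairs of perfect rings.

\begin{theorem}[{\cite[Theorems 1.4 and 7.4]{ZX}}]\label{main-perfect}
The following hold for every perfect ring $R$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item When $\Jac(R)$ is nilpotent, both pairs of $R$ are $(0,1)$.
\item Otherwise $R[[x]]$ has a module of projective dimension exactly $r+2$ for each integer $r\ge1$ with $\aleph_r\le2^{\aleph_0}$. This always includes $r=1$.
\end{enumerate}
In particular, no ring has FPD pair $(0,2)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{ZX}}]\label{main-set}
For an integer $n\ge1$, these statements are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item Some perfect ring has FPD pair $(0,n+2)$.
\item Some local perfect ring of cardinality $\aleph_n$ has FFD pair $(0,1)$ and FPD pair $(0,n+2)$.
\item $2^{\aleph_0}\le\aleph_n$.
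\end{enumerate}
Thus \textup{(a)} follows from the continuum hypothesis \textup{CH}, and is equivalent to it when $n=1$. If \textup{ZFC} is consistent, then \textup{(a)} is independent of \textup{ZFC}, and for $n\ge2$ it does not imply \textup{CH}.
\end{theorem}

For perfect rings we keep the constructions of \cite{ZX}, in streamlined form, and change the way their dimensions are computed. A purity argument (Lemma~\ref{purity}) replaces the explicit functional on $\Ext^2$ in \cite[Lemmas 6.3 and 7.1]{ZX}. One induction (Lemma~\ref{raise}) replaces the $r$-fold complex and the grid lemma of \cite[Section 7.1]{ZX}, as well as the appeal to Osofsky's theorem in \cite[Section 7.2]{ZX}. Borrowed ideas are credited where they occur, and no result of \cite{ZX} or \cite{TVN} is assumed. The Noetherian formula and the coherent example in \cite[Theorems 1.1 and 1.2]{ZX} are separate results, which we neither use nor reprove.

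\section{Change of rings and purity}

In this section, we prepare one tool for upper bounds and one for lower bounds. Besides textbook homological algebra, we use three classical results, all of which are also used in \cite{ZX}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{shift} Let $c$ be a regular nonunit of a ring $T$. If a nonzero $T/cT$-module has finite flat (resp.\ projective) dimension $d$, then its flat (resp.\ projective) dimension over $T$ is $d+1$ \cite[Section 3.8]{WK}. This gives \eqref{lower}.
\item\label{bass} A ring $T$ has $\FPD(T)=0$ if and only if it is perfect, meaning a finite product of local rings with T-nilpotent maximal ideals. Flat modules over such a ring are projective, so $\FFD(T)=0$ as well \cite{Bass}. (An ideal is \emph{T-nilpotent} if every sequence in it has a zero initial product.)
\item\label{simson} If $|T|\le\aleph_n$ with $n$ finite, then flat $T$-modules have projective dimension at most $n+1$ \cite{Simson}. Hence $\FPD(T)\le\FFD(T)+n+1$.
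\end{enumerate}

The direct limit of a sequence $N_0\to N_1\to\cdots$ is the cokernel of an injective endomorphism of $\bigoplus_jN_j$. In particular, a sequential limit of free modules is flat of projective dimension at most one.

If $T\to B$ is a ring map and $\Tor_{>0}^T(B,M)=0$, then tensoring a projective resolution of $M$ with $B$ gives, for every $B$-module $Y$,
\begin{equation}\label{base}
\Tor_i^T(Y,M)\cong\Tor_i^B(Y,B\otimes_TM),\qquad
\Ext_T^i(M,Y)\cong\Ext_B^i(B\otimes_TM,Y).
\end{equation}
Finally, if $\fd_TM\le d$, then $\Tor_d^T(-,M)$ is left exact. It therefore \emph{vanishes on every submodule of a module of flat dimension less than $d$}.

The next lemma is standard in kind. Arguments with the top Tor go back to Auslander and Buchsbaum \cite{AB}. For (ii) and (iii), compare \cite[Section 4]{FGR}, \cite[Proposition 3.1]{Chen} and \cite[Theorem 2.5 and Lemma 7.8]{ZX}.

\begin{lemma}\label{top}
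Let $J$ be a proper ideal of $T$, put $B=T/J$, and let $M\ne0$ be a $T$-module of finite flat dimension $d$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $J$ is nilpotent and $B$ is Noetherian, then $\Tor_d^T(B/\p,M)\ne0$ for some $\p\in\Spec B$.
\item If the $T$-module $J$ has a direct summand isomorphic to $B$, then $\Tor_{>0}^T(B,M)=0$.
\item If $J$ is nilpotent and $\Tor_{>0}^T(B,M)=0$, then $\pd_TM\le\gld B$.
\end{enumerate}
\end{lemma}
\begin{proof}
When $J$ is nilpotent, every $T$-module has a finite filtration whose factors are $B$-modules. Thus (iii) follows from \eqref{base}. In (i), the nonzero functor $\Tor_d^T(-,M)$ is nonzero on some $B$-module, hence on a finitely generated one, and hence on a factor $B/\p$ of a prime filtration. In (ii), for $i\ge1$ the group $\Tor_i^T(B,M)$ is a summand of $\Tor_i^T(J,M)\cong\Tor_{i+1}^T(B,M)$, and these groups vanish for large $i$.
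\end{proof}

\begin{lemma}\label{purity}
Let $A=R[[x]]$, and let $N\ne0$ be an $A$-module on which $x$ acts bijectively. If $\pd_AN<\infty$, then $\fd_AN<\pd_AN$.
\end{lemma}
\begin{proof}
Put $d=\pd_AN$. A nonzero submodule of a free module is not $x$-divisible, so $d\ge1$. Take a projective resolution $F$ of length $d$, with last map $\partial\colon F_d\to F_{d-1}$. Since $\Tor_i^A(A/xA,N)=0$ for all $i\ge0$, the bounded complex $F/xF$ of projective $R$-modules is exact, and so it splits. Lift a left inverse of $\partial$ modulo $x$ to a map $\rho\colon F_{d-1}\to F_d$. Then $\rho\partial=1-x\psi$ for an endomorphism $\psi$ of $F_d$.

Write $F_d$ as a summand of a free module $A^{(X)}$, and let $\iota\colon F_d\to A^X$ be the resulting embedding in the direct product. It is pure, because $A^{(X)}$ is a directed union of direct summands of $A^X$. As $A^X$ is $x$-adically complete, we may define
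\[
\theta=\sum_{j\ge0}x^j\iota\psi^j\rho\colon F_{d-1}\longrightarrow A^X.
\]
Then $\theta\partial=\iota$, so $\partial$ is pure too. Hence $\Tor_d^A(Y,N)=\ker(Y\otimes\partial)=0$ for every $Y$.
\end{proof}

\begin{corollary}\label{koszul}
Let $A=R[[x]]$ and $f\in xA$. If $z_1,\dots,z_r$ is a regular sequence in $A_f$ with quotient $N\ne0$, then $\fd_AN=r$ and $\pd_AN=r+1$.
\end{corollary}
\begin{proof}
The $A$-module $A_f$ is flat of projective dimension at most one. So the Koszul resolution gives $\fd_AN\le r$, $\pd_AN\le r+1$ and $\Tor_r^A(N,N)\cong N\ne0$. Since $x$ is a unit of $A_f$, Lemma~\ref{purity} gives $\pd_AN>r$.
\end{proof}

\section{The realization of FFD pairs and FPD pairs}

In this section, we construct seeds for the finite and the infinite values of $d$, and then adjust $n$ by a direct product. For $r\ge0$ put $D_r=\Q[u_1,\dots,u_r]_{(u_1,\dots,u_r)}$. The rings $D_r$ and $D_r[[x]]$ are regular local of dimensions $r$ and $r+1$. Both pairs of $D_r$ are therefore $(r,r+1)$.

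\subsection{A seed built from residue fields}

For a $D$-module $N$, the idealization $D\ltimes N$ is the $D$-algebra $D\oplus N$ in which $N$ is an ideal of square zero. Fix $r\ge1$ and set
\[
D=D_r,\qquad E=\bigoplus_{\p\in\Spec D}k(\p),\qquad W_r=D\ltimes(D\oplus E).
\]
That embedding residue fields in a ring lowers its finitistic dimension is an old principle; see \cite{AB,Bass}.

\begin{proposition}\label{seed}
The ring $W=W_r$ satisfies
\[
\FFD(W)=0,\qquad\FPD(W)\le1,\qquad\FFD(W[[x]])=r,\qquad\FPD(W[[x]])=r+1.
\]
\end{proposition}
\begin{proof}
\emph{The coefficient ring.} Every $D/\p$ embeds in the free module $W$, through $k(\p)$. By Lemma~\ref{top}(i), no $W$-module has finite positive flat dimension. The countable Noetherian ring $D$ has countably many primes, so $W$ is countable. Now \ref{simson} gives $\FPD(W)\le1$.

\emph{Upper bounds.} Put $A=W[[x]]$ and $B=D[[x]]$. Then
\[
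A=B\ltimes J,\qquad J=B\oplus E[[x]].
\]
Let $M\ne0$ have finite flat dimension over $A$. Parts (ii) and (iii) of Lemma~\ref{top} give $\Tor^A_{>0}(B,M)=0$ and $\pd_AM\le r+1$. In particular, $\Tor_{r+1}^A(-,M)$ is left exact. We check that it vanishes on $B/\mathfrak q$ for every prime $\mathfrak q$ of $B$.

If $\mathfrak q$ is not maximal, then $B/\mathfrak q\subseteq k(\mathfrak q)$ and $\fd_Bk(\mathfrak q)=\dim B_{\mathfrak q}\le r$, so the vanishing follows from \eqref{base}. If $\mathfrak q$ is maximal, then $B/\mathfrak q$ is the residue field of $D$. It embeds in $W=A/xA$, and $\fd_AW=1<r+1$. Lemma~\ref{top}(i) now excludes $\fd_AM=r+1$. Thus $\FFD(A)\le r$ and $\FPD(A)\le r+1$.

\emph{Lower bounds.} On each field $k(\p)$, the element $u_1$ acts as zero or bijectively. Write $E=E'\oplus E''$ accordingly. Then $u_1-x$ acts on $E'[[x]]$ as $-x$, and it acts on $E''[[x]]$ with inverse $\sum_{j\ge0}u_1^{-j-1}x^j$. Hence it is bijective on the last summand of
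\[
A_x=B_x\oplus B_x\oplus E[[x]]_x.
\]
The sequence $u_1-x,u_2,\dots,u_r$ is regular on $B$, with quotient $\Q[[x]]$. It is therefore regular on $A_x$, with quotient $\Q((x))^2\ne0$. By Corollary~\ref{koszul}, this quotient has flat dimension $r$ and projective dimension $r+1$ over $A$.
\end{proof}

\subsection{A perfect seed}\label{perfect-seed}

Let $C$ be a $\Q$-algebra. For $i\ge0$ put $C_i=C[t]/(t^{i+2})$ and $I_i=tC_i$, and write $t_i\in I_i$ for the class of $t$. Define
\[
\m=\bigoplus_{i\ge0}I_i,\qquad R(C)=\Q\cdot1+\m\ \subseteq\ \prod_{i\ge0}C_i.
\]
Each element of $\m$ has finite support and so is killed by a power of $\m$. Hence $\m$ is T-nilpotent, and $R(C)$ is a local perfect ring with residue field $\Q$. Put
\begin{equation}\label{AJP}
A=R(C)[[x]],\qquad J=\m[[x]],\qquad P=\prod_{i\ge0}C_i[[x]].
\end{equation}
Then $J\subseteq A\subseteq P$. Since $\m$ is an ideal of $\prod_iC_i$, the set $J$ is an ideal of $P$.

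This construction and the identity $A_f=P_f$ below are modeled on \cite[Sections 5.2 and 7.2]{ZX}. We truncate only in $t$, so that regular sequences in $C$ are already regular in $P$.

\begin{proposition}\label{infinite}
For $C=\Q[y_1,y_2,\dots]$, both pairs of $R(C)$ are $(0,\infty)$.
\end{proposition}
\begin{proof}
The zero values are \ref{bass}. Let $f=\sum_{i\ge1}t_ix^i\in J\cap xA$. Since $fP\subseteq A$, we have $A_f=P_f$. As a $C$-module, $P$ is a product of copies of $C$, so $y_1,\dots,y_r$ is a regular sequence on $P$. For $m\ge1$, the $m$th coordinate of $f^m$ is $t^mx^{m^2}$, which is nonzero modulo $y_1,\dots,y_r$. Thus $P_f/(y_1,\dots,y_r)\ne0$, and Corollary~\ref{koszul} applies for every $r$.
\end{proof}

\subsection{Prescribing the coefficient value}

Modules over a finite product of rings decompose componentwise, and $(R\times R')[[x]]=R[[x]]\times R'[[x]]$. So each pair of $R\times R'$ is the entrywise maximum of the corresponding pairs of $R$ and $R'$. We use this as in \cite{TVN,ZX}.

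\begin{proof}[Proof of Theorem~\ref{main-pairs}]
Let $d$ be finite. By Proposition~\ref{seed}, the ring $W_d\times D_n$ has FFD pair $(n,d)$, and for $n\ge1$ the ring $W_{d-1}\times D_n$ has FPD pair $(n,d)$. The field $\Q$ has FPD pair $(0,1)$. By Proposition~\ref{infinite}, both pairs of $R(\Q[y_1,y_2,\dots])\times D_n$ are $(n,\infty)$.
\end{proof}

\section{Perfect coefficients and the lower bound}

In this section, we prove Theorem~\ref{main-perfect}. We find mutually annihilating ideals, build from them a module of projective dimension two, and raise that dimension one step at a time.

\subsection{Mutually annihilating ideals}

The following statement comes from \cite[Lemma 6.1]{ZX}, and our proof is a shorter arrangement of the ideas there.

\begin{lemma}\label{separation}
A T-nilpotent ideal $I$ of a ring $R$ that is not nilpotent contains ideals $I_0,I_1,\dots$ such that $I_i^{i+1}\ne0$ for all $i$ and $I_iI_k=0$ for $i\ne k$.
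\end{lemma}
\begin{proof}
Call an ideal \emph{large} if it lies in $I$ and is not nilpotent. Given $q\ge1$, it suffices to find an ideal in $I$ whose $q$th power is nonzero and which kills a large ideal. We can then repeat inside that large ideal with $q+1$.

If $U,V$ are large and $(U\cap V)^m=0$, then $U^m$ kills $V^m$ and we are done. So assume that finite intersections of large ideals are large. The elements of $R$ that kill some large ideal then form a proper ideal $\mathfrak a$. There is an $a\notin\mathfrak a$ with $aI\subseteq\mathfrak a$: otherwise we could choose a sequence in $I$ with every initial product outside $\mathfrak a$. The ideal $I\cap\Ann(a)$ is not large, so its $m$th power is zero for some $m\ge1$.

Choose a finitely generated ideal $U\subseteq I$ with $U^{mq}\ne0$. The finitely generated ideal $aU\subseteq\mathfrak a$ kills a large ideal $V$. Then $UV\subseteq I\cap\Ann(a)$, so $U^m$ kills $V^m$.
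\end{proof}

\subsection{A Bass module as a limit of products}

Let $R$ be any ring with ideals $I_i$ $(i\ge0)$ such that $I_iI_k=0$ for $i\ne k$, and put $A=R[[x]]$. Fix elements $a_{0,i},\dots,a_{i,i}\in I_i$ and let $p_i$ be their product. Call an element $e=(e^{(i)})_i$ of the ring
\[
\mathcal E=\prod_{i\ge0}\End_R(I_i)
\]
\emph{visible} if $e^{(i)}(p_i)\ne0$ for infinitely many $i$.

The module in the next lemma is that of \cite[Lemma 6.2]{ZX}. We describe it in a second way, which makes the action of $\mathcal E$ and the injectivity of the map $\gamma$ automatic.

\begin{lemma}\label{two}
There is an exact sequence of $A$-modules $0\to L\xrightarrow{\gamma}L\to H\to0$, with $L$ a sequential limit of copies of $A$, and an $A$-linear action of $\mathcal E$ on $H$, such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item every finitely supported element of $\mathcal E$ acts as zero;
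\item $\pd_AeH=2$ for every visible idempotent $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $a_{j,i}=0$ for $j>i$, and set
\[
\Pi=\prod_{i\ge0}I_i[[x]],\qquad f_j=\sum_{i\ge j}a_{j,i}x^i\in xA\quad(j\ge1).
\]
Because the ideals annihilate each other, $f_j$ acts on the $i$th factor of $\Pi$ as $a_{j,i}x^i$. Define $A$-linear maps
\[
\sigma\colon\Pi\to A,\quad(h_i)_i\mapsto\sum_ih_ix^i,\qquad\qquad
\tau_j\colon A\to\Pi,\quad b\mapsto(ba_{j,i})_i.
\]
Both $\sigma\tau_j$ and $\tau_j\sigma$ are multiplication by $f_j$. So the limit $L$ of $\Pi\xrightarrow{\sigma}A\xrightarrow{\tau_1}\Pi\xrightarrow{\sigma}A\xrightarrow{\tau_2}\cdots$ has two descriptions:
\[
L=\varinjlim\bigl(A\xrightarrow{f_1}A\xrightarrow{f_2}\cdots\bigr)
=\varinjlim\bigl(\Pi\xrightarrow{f_1}\Pi\xrightarrow{f_2}\cdots\bigr).
\]
Write $[h]_j$ for the class of $h$ in the $j$th copy of $\Pi$, so that $[h]_{j-1}=f_j[h]_j$ for $j\ge1$.

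By the second description, every $A$-endomorphism of $\Pi$ acts on $L$, and injective ones act injectively. This applies to $x$, to the coefficientwise action of $\mathcal E$, and to the injective map $\gamma((h_i)_i)=(x^{i^2}h_i)_i$, which commutes with $\mathcal E$. Put $H=L/\gamma L$. Assertion (i) holds because $f_j$ kills the factors with $i<j$. Since $f_j\in xA$, the element $x$ is bijective on $L$, and hence on $H$. Also $\pd_AH\le2$, because $\pd_AL\le1$. By Lemma~\ref{purity}, assertion (ii) follows once we show that $eH$ is not flat.

The element $g=\sum_ia_{1,i}x^{i^2+i}\in A$ acts on $\Pi$ as $\gamma f_1$. Let $v=(a_{0,i})_i\in\Pi$ and $w=[ev]_0\in eL$. Then $\gamma w=g[ev]_1$. If $eH$ were flat, $\gamma$ would be injective on $eL/geL$, and so $w\in gL\subseteq\gamma L$. This would give $f_1\cdots f_j\,ev\in\gamma\Pi$ for some $j$. But the $i$th coordinate of that element is
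\[
e^{(i)}(a_{0,i}\cdots a_{j,i})\,x^{ji}.
\]
For any $i>j$ with $e^{(i)}(p_i)\ne0$, this is a nonzero monomial of degree less than $i^2$, a contradiction.
\end{proof}

\subsection{Raising the dimension by idempotents}

For an infinite cardinal $\lambda$, call a module \emph{$\lambda$-resolved} if it has a projective resolution whose terms have at most $\lambda$ generators. This property passes to direct sums of at most $\lambda$ modules and, by mapping cones, to cokernels of monomorphisms. It therefore passes to sequential limits, and so to direct summands $eN=\varinjlim(N\xrightarrow{e}N\xrightarrow{e}\cdots)$. In particular, the module $H$ of Lemma~\ref{two} is $\aleph_0$-resolved.

The use of many idempotents to force large projective dimension goes back to Pierce \cite{Pierce} and Osofsky \cite{Osofsky}. The countable case of the support argument below is \cite[Lemma 7.2]{ZX}. Allowing larger supports is what makes an induction possible.

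\begin{lemma}\label{raise}
Let $H$ be an $\aleph_0$-resolved module with $\pd H\le2$. Let $e_{s,\alpha}$, for $1\le s\le r$ and $\alpha<\omega_s$, be commuting idempotent endomorphisms of $H$ such that
\[
e_{s,\alpha}e_{s,\beta}=0\quad(\alpha\ne\beta),\qquad
\pd(e_{1,\alpha_1}\cdots e_{r,\alpha_r}H)=2\quad\text{for all }\alpha_1,\dots,\alpha_r.
\]
Then $V=H/\sum_{s,\alpha}e_{s,\alpha}H$ is $\aleph_r$-resolved, and $\pd V=r+2$.
\end{lemma}
\begin{proof}
We use induction on $r$; for $r=0$ the conclusion is the hypothesis. Let $r\ge1$, and put
\[
N=H\Big/\sum_{s<r}\sum_{\beta<\omega_s}e_{s,\beta}H,\qquad N_\alpha=e_{r,\alpha}N\quad(\alpha<\omega_r).
\]
The first $r-1$ families satisfy the hypotheses on each summand $e_{r,\alpha}H$, and hence also on $H$. So $N$ and all the $N_\alpha$ are $\aleph_{r-1}$-resolved of projective dimension $r+1$. Orthogonality gives an exact sequence
\[
0\longrightarrow\bigoplus_{\alpha<\omega_r}N_\alpha\longrightarrow N\longrightarrow V\longrightarrow0.
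\]
Thus $V$ is $\aleph_r$-resolved and $\pd V\le r+2$.

Choose modules $Y_\alpha$ and nonzero classes $\xi_\alpha\in\Ext^{r+1}(N_\alpha,Y_\alpha)$, and put $Y=\bigoplus_\alpha Y_\alpha$. Suppose that $\Ext^{r+2}(V,Y)=0$. Then $\bigoplus_\alpha\xi_\alpha\in\Ext^{r+1}(\bigoplus_\alpha N_\alpha,Y)$ is the restriction of some $\xi\in\Ext^{r+1}(N,Y)$. Represent $\xi$ by a map to $Y$ from a module with at most $\aleph_{r-1}$ generators. Its image involves at most $\aleph_{r-1}$ of the $\aleph_r$ summands, so $\xi$ maps to zero in $\Ext^{r+1}(N,Y_\alpha)$ for some $\alpha$. Restricting to $N_\alpha$ gives $\xi_\alpha=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-perfect}]
Put $A=R[[x]]$.

(i) We may assume that $(R,\m,k)$ is local. The ideal $J=\m[[x]]$ is nilpotent, and $B=A/J=k[[x]]$. Choose $c\ne0$ in $R$ with $c\m=0$. The two prime quotients of $B$ are
\[
B\cong cA\subseteq A\qquad\text{and}\qquad k\cong cR\subseteq A/xA.
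\]
Let $M\ne0$ have finite flat dimension over $A$. Lemma~\ref{top}(i) and these embeddings give $\fd_AM\le1$. The first embedding then gives $\Tor_{>0}^A(B,M)=0$, and Lemma~\ref{top}(iii) gives $\pd_AM\le1$. Now use \ref{bass} and \eqref{lower}.

(ii) Apply Lemma~\ref{separation} to $\Jac(R)$, and choose the elements $a_{j,i}\in I_i$ so that every $p_i$ is nonzero. Each set of indices defines a coordinate projection in $\mathcal E$, and this projection is visible when the set is infinite.

We use a variant of the almost disjoint families of \cite[Theorem 7.4]{ZX}. Identify the indices $i\ge0$ with the integer tuples $(m,b_1,\dots,b_r)$ satisfying $0\le b_s<m$ for all $s$. For real $\alpha\in[0,1)$, let $e_{s,\alpha}$ be the projection onto the tuples with $b_s=\lfloor m\alpha\rfloor$. If $\alpha\ne\beta$, then $e_{s,\alpha}e_{s,\beta}$ is supported on the finitely many tuples with $m<1/|\alpha-\beta|$. The support of $e_{1,\alpha_1}\cdots e_{r,\alpha_r}$ contains one tuple for each $m\ge1$, so this product is visible. Since $\aleph_r\le2^{\aleph_0}$, we may retain exactly $\aleph_s$ values of $\alpha$ for each $s$. Lemmas~\ref{two} and~\ref{raise} give a module of projective dimension $r+2$.

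The final assertion follows from (i), (ii) and \ref{bass}.
\end{proof}

\section{Perfect coefficients and the size of the continuum}

In this section, we realize the pair $(0,n+2)$ by a ring $R(C)$ from Section~\ref{perfect-seed}. The use of functions with countable dependence, and the passage from $\Q[[t,x]]$ to $P$ and then to $A$, follow the plan of \cite[Section 7.2]{ZX}.

\subsection{A coefficient algebra of functions}

Fix $n\ge1$ and put $\kappa=\aleph_n$. For a countable set $S\subseteq\kappa$, consider the surjection $\kappa^n\to(S\cup\{*\})^n$ that replaces each entry outside $S$ by $*$. Let $C_S$ be the ring of functions $\kappa^n\to\Q$ that factor through it. Then $C_S$ is a product of countably many copies of $\Q$. Put
\[
C=\bigcup_SC_S.
\]
This union is directed, and each countable subset of $C$ lies in a single $C_S$. Let $A$, $J$ and $P$ be as in \eqref{AJP}.

\begin{lemma}\label{flat-P}
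We have $\FFD(P)\le1$.
\end{lemma}
\begin{proof}
Put $G=\prod_{i\ge0}C[[t,x]]$. An element of $G$ has countably many coefficients, so $G$ is the directed union of the rings $G_S=\prod_{i\ge0}C_S[[t,x]]$. Each $G_S$ is a direct power of the two-dimensional regular local ring $\Lambda=\Q[[t,x]]$.

The kernel of a linear map $\Lambda^a\to\Lambda^b$ is free of rank at most $a$. The kernel of a linear map $G_S^a\to G_S^b$ is computed coordinatewise, so it is isomorphic to a direct summand of $G_S^a$. Thus finitely presented $G_S$-modules have projective dimension at most two, and $\wgd G_S\le2$. Tor commutes with directed unions of rings, so $\wgd G\le2$.

Finally, $P$ is the quotient of $G$ by the regular element $(t^{i+2})_i$. Apply \ref{shift}.
\end{proof}

\begin{lemma}\label{flat-A}
We have $\FFD(A)=1$.
\end{lemma}
\begin{proof}
By \eqref{lower}, it suffices to exclude an $A$-module $M$ of finite flat dimension $d\ge2$. Put $B=A/J=\Q[[x]]$. The summand $I_0\ne0$ of $\m$ is killed by $\m$. So the residue field $\Q$ is a summand of $\m$, and $B$ is a summand of $J$. Lemma~\ref{top}(ii) gives $\Tor^A_{>0}(B,M)=0$.

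The module $P/A$ is killed by $J$ and has no $x$-torsion, so it is a flat $B$-module. By \eqref{base}, $\Tor^A_{>0}(P/A,M)=0$, and hence $\Tor^A_{>0}(P,M)=0$. Thus \eqref{base} applies to $P$ as well as to $B$. It shows that $P\otimes_AM$ has finite flat dimension over $P$, which is at most one by Lemma~\ref{flat-P}. Since also $\gld B=1$, the left exact functor $\Tor_d^A(-,M)$ vanishes on all $B$-modules and on all $P$-modules.

Every $A$-module $Y$ lies in an exact sequence
\[
0\longrightarrow\Hom_A(B,Y)\longrightarrow Y\longrightarrow\Hom_A(J,Y).
\]
The left term is a $B$-module. The right term is a $P$-module, because $J$ is an ideal of $P$. Hence $\Tor_d^A(Y,M)=0$ for all $Y$, a contradiction.
\end{proof}

\subsection{The criterion and its independence}

\begin{proof}[Proof of Theorem~\ref{main-set}]
Clearly (b) implies (a). Suppose that $R$ satisfies (a). By Theorem~\ref{main-perfect}(i), its radical is not nilpotent. If $2^{\aleph_0}\ge\aleph_{n+1}$, then Theorem~\ref{main-perfect}(ii) gives $\FPD(R[[x]])\ge n+3$. So (a) implies (c).

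Assume (c), and take the local perfect ring $R(C)$ just constructed. Its FFD pair is $(0,1)$ by Lemma~\ref{flat-A}. Hausdorff's formula gives $\kappa^{\aleph_0}=\kappa\cdot2^{\aleph_0}=\kappa$. So there are $\kappa$ countable sets $S$, and $|C_S|\le\kappa$ for each of them. The ring $C$ contains the indicator function of every point of $\kappa^n$. Hence $|C|=|R(C)|=|A|=\kappa$, and \ref{simson} gives
\[
\FPD(A)\le\FFD(A)+n+1=n+2.
\]

For the reverse inequality, use the ideals $I_i=tC_i$ and the elements $a_{0,i}=\dots=a_{i,i}=t_i$ in Lemma~\ref{two}. Multiplication defines a ring map $C\to\mathcal E$. Each nonzero $e\in C$ is visible, since $et^{i+1}\ne0$ in $C_i$. For $1\le s\le n$ and $\alpha<\omega_s$, let $e_{s,\alpha}\in C$ be the indicator function of the points with $s$th entry $\alpha$. For fixed $s$ these idempotents are orthogonal, and $e_{1,\alpha_1}\cdots e_{n,\alpha_n}$ is the indicator function of a point, hence nonzero. Lemmas~\ref{two} and~\ref{raise} give an $A$-module of projective dimension $n+2$. This proves (b).

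Condition (c) follows from CH, and for $n=1$ it is CH. If ZFC is consistent, then so is $\mathrm{ZFC}+(2^{\aleph_0}=\aleph_k)$ for each integer $k\ge1$ \cite[Chapters 13--15]{Jech}. For $k=n+1$, condition (c) fails. For $k=n$ it holds, while CH fails if $n\ge2$. This proves the remaining assertions.
\end{proof}

\end{document}
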